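\documentclass[12pt, a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tp}{\tilde\psi}
\newcommand{\sect}[2]{\vspace{0.7cm}\noindent{\bf \S #1 #2}\par\nopagebreak\medskip}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\hspace{0.3cm}}
\newcommand{\pf}{\bigskip\noindent{\bf Proof}\par\nopagebreak}

\title{Transfers and the rational homotopy types of branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\noindent {\bf Abstract} Let $N$ be a closed simply connected smooth
manifold of dimension $n\ge5$ and let $d\ge2$. We prove that a map to $N$
from a simply connected $n$-dimensional rational Poincar\'e space is
rationally equivalent to a $d$-fold branched covering if and only if it has
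a model with a $d$-transfer in the sense of Buchstaber and Rees. The
covering can be chosen simple and smooth, except possibly at one point when
$4$ divides $n$. In particular, a simply connected Poincar\'e duality
algebra is the rational cohomology ring of a $d$-fold branched covering of
$S^n$ exactly when its cup-length is at most $d$. This is a converse to the
inequality of Berstein and Edmonds.

\vspace{0.7cm} \noindent {\bf Introduction} \medskip

Alexander \cite{Al} showed that every closed oriented PL $n$-manifold is a
branched covering of $S^n$, with no control on the number of sheets. The
problem which this leaves is to decide which manifolds are $d$-fold branched
coverings of a given manifold $N$. There are general existence theorems in
dimension three \cite{Hi}, \cite{Hr}, \cite{Mo}, \cite{E} and in dimension
four \cite{P}, \cite{BPZ}, and there are obstructions in all dimensions.
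Berstein and Edmonds \cite{BE} proved that a $d$-fold covering of the sphere
has rational cup-length at most $d$. Buchstaber and Rees \cite{BR2}
characterised the branched coverings of Smith \cite{Sm} and Dold \cite{D} by
the existence of a $d$-transfer, a special Frobenius $d$-homomorphism,
between their rings of functions. Gugnin \cite{G} developed the graded
theory and obtained from it obstructions in rational cohomology.

In this paper we show that, in the rational homotopy theory of simply
connected manifolds, the transfer is the only obstruction (Theorem 5.1).
This is the analogue for branched coverings of the realisation theorem of
Sullivan \cite{Su} and Barge \cite{Ba}. The number of sheets is prescribed
exactly, and may be arbitrarily small compared with the dimension. For
$n\ge5$ not divisible by $4$ it has the following consequences, in which all
the coverings are smooth and are branched over connected submanifolds.
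\begin{itemize}
\item The rational cohomology rings of the simply connected $d$-fold
coverings of $S^n$ are precisely the simply connected $n$-dimensional
Poincar\'e duality algebras of cup-length at most $d$.
\item Over any formal simply connected base, the homomorphisms in cohomology
induced by simply connected $d$-fold coverings are characterised by the
single Frobenius identity $\Phi_{d+1}(\tau)=0$ for the Gysin map $\tau$.
\item Every map of non-zero degree between closed simply connected smooth
$n$-manifolds is rationally equivalent to a branched covering with
$\lfloor n/2\rfloor$ sheets, and this number is best possible.
\end{itemize}
When $4$ divides $n$ these statements hold if, as in Sullivan's theorem, one
singular point is allowed. We remove that point only under a hypothesis on
the intersection form. The restriction to rational homotopy type cannot be
dropped (Example 6.7).

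In \S1 a $d$-transfer is converted into an action of the symmetric group on
a rational space. \S2 constructs a first branched covering from this space,
using a classifying space of the kind introduced by Brand \cite{Bra}. \S3
improves the covering by ambient surgery on its branch locus, which changes
neither the base nor the degree (for ambient surgery in codimension two,
compare Kato and Matsumoto \cite{KM}). The main device is to make the branch
locus non-orientable. Its exterior can then be given a finite fundamental
group, and the locus itself can be made invisible to rational homology up to
the middle dimension. \S4 deals with the middle dimension. The main theorem
is proved in \S5, and \S6 gives its consequences.

\sect{1}{Transfers and actions of the symmetric group}

Homology and cohomology have rational coefficients unless others are shown.
Algebras are unital, non-negatively graded and graded-commutative over $\Q$,
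linear maps preserve degree, and Koszul signs are understood. A cdga is such
an algebra with a differential. We fix $d\ge2$ and write $G=\Sigma_d$, $G_1$
for the stabiliser of $1$, and $t=(12)$. The permutation representation
$\Q^d$ is the sum of the trivial representation and the absolutely
irreducible representation $V=\{v:\sum v_i=0\}$.

For a linear map $g:A\to B$ of algebras put
$$\Phi_r(g)(a_1,\ldots,a_r)=\sum_{\sigma\in\Sigma_r}{\rm sgn}(\sigma)
\prod_{(i_1\ldots i_p)}g(a_{i_1}\cdots a_{i_p}),$$
the product being over the cycles of $\sigma$. These maps satisfy the
Frobenius recursion
$$\Phi_{r+1}(g)(a_0,\ldots,a_r)=g(a_0)\Phi_r(g)(a_1,\ldots,a_r)
-\sum_{i=1}^r\Phi_r(g)(a_1,\ldots,a_0a_i,\ldots,a_r).$$
One calls $g$ a {\bf Frobenius $\ell$-homomorphism} if $g(1)=\ell$ and
$\Phi_{\ell+1}(g)=0$.

\head{Definition 1.1} (\cite{BR2}) A {\bf $d$-transfer} for a homomorphism
$f:R\to A$ is an $R$-linear Frobenius $d$-homomorphism $\tau:A\to R$ such
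that $g=f\tau-{\rm id}$ is a Frobenius $(d-1)$-homomorphism. For cdgas we
also require $\tau$ to be a chain map.

\medskip
Since $\tau f=d$, we may regard $R$ as a subalgebra of $A$. Let $a^{(i)}\in
A^{\otimes\ell}$ denote $a$ placed in the $i$th factor, let
$\Delta(a)=\sum_ia^{(i)}$, and let $\cS^\ell A$ be the algebra of symmetric
tensors. The next lemma is due to Buchstaber and Rees \cite{BR1},
\cite{BR2}, and to Gugnin \cite{G} in the graded case. We include a short
proof.

\head{Lemma 1.2} {\it The map $\Delta$ is a Frobenius $\ell$-homomorphism
whose image generates $\cS^\ell A$. Every Frobenius $\ell$-homomorphism
$g:A\to B$ has the form $\tilde g\Delta$ for an algebra homomorphism
$\tilde g:\cS^\ell A\to B$.}

\pf
By the recursion, $\Phi_r(\Delta)(a_1,\ldots,a_r)=\sum a_1^{(i_1)}\cdots
a_r^{(i_r)}$, summed over distinct indices. This vanishes for $r>\ell$. Let
$\iota:A\to\mathcal P$ be the universal linear map to an algebra with
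$\iota(1)=\ell$. Then $\mathcal P$ is free on a homogeneous basis of a
complement of $\Q\cdot1$ in $A$, so it has a basis of monomials
$\iota(a_1)\cdots\iota(a_r)$. The corresponding elements
$\Phi_r(\iota)(a_1,\ldots,a_r)$ differ from these by shorter monomials, so
they also form a basis. The homomorphism $\mathcal P\to\cS^\ell A$ takes
those with $r\le\ell$ to a basis and the others to zero. By the recursion,
the homomorphism $\mathcal P\to B$ defined by $g$ also kills those with
$r>\ell$.

\medskip
The construction in the next proof is a version of the Galois closure of a
ring extension studied by Bhargava and Satriano \cite{BS}.

\head{Proposition 1.3} {\it A homomorphism of cdgas $R\to A$ has a
$d$-transfer if and only if it is isomorphic to the inclusion
$\cE^G\subset\cE^{G_1}$ for some cdga $\cE$ with an action of $G$.}

\pf
Given $\cE$, let $\tau(a)$ be the sum of the translates of $a\in\cE^{G_1}$
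by the $d$ cosets of $G_1$. As maps to $\cE$, $\tau$ and $g$ are sums of $d$
and $d-1$ homomorphisms. So $\tau$ is a $d$-transfer by Lemma 1.2.

Given $\tau$, put $\cE=(R\otimes A^{\otimes d})/J$, where $J$ is generated
by the elements $\Delta(a)-\tau(a)$ and $r^{(i)}-r$, for $a\in A$ and $r\in
R$. Here $\tau(a)$ and $r$ lie in the factor $R$. This is a $G$-invariant
differential ideal. Taking invariants is exact, so by Lemma 1.2 the map
$R\to\cE^G$ is onto. Likewise $\cE^{G_1}$ is a quotient of $\mathcal
D=R\otimes A\otimes\cS^{d-1}A$, which is generated by the elements $r$,
$a^{(1)}$ and $\Delta'(a)=\Delta(a)-a^{(1)}$. Modulo $J$ we have $r\equiv
r^{(1)}$ and $\Delta'(a)\equiv g(a)^{(1)}$. Hence the map $A\to\cE^{G_1}$,
$a\mapsto a^{(1)}$, is onto.

To prove that this map is injective it is enough to show that the
homomorphism
$$\kappa:\mathcal D\to A,\qquad r\otimes a\otimes s\mapsto ra\,\tilde g(s),$$
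kills the $G_1$-average of every element of $J$. The generators
$\Delta(a)-\tau(a)$ and $r^{(1)}-r$ lie in $\mathcal D$ and are killed by
$\kappa$. By symmetry it remains to consider $x(r^{(2)}-r)$, and we may first
average $x$ over the subgroup fixing $1$ and $2$. By Lemma 1.2, $x$ is then
a $\mathcal D$-linear combination of elements $a^{(2)}$. So the average of
$x(r^{(2)}-r)$ is a $\mathcal D$-linear combination of elements
$\Delta'(ar)-\Delta'(a)r$. These are mapped to $g(ar)-g(a)r=0$.

\medskip
A homomorphism of cdgas is a {\bf model} for a map $\varphi$ of spaces if it
is joined to $A_{PL}(\varphi)$ by a chain of quasi-isomorphisms of arrows.
We use Sullivan's theory as presented in \cite{FHT}. The following proof
adapts the equivariant minimal model of \cite{GHV}.

\head{Proposition 1.4} {\it Suppose that $R\to A$ has a $d$-transfer and
that $H^*(A)$ is finite dimensional, with $H^0(A)=\Q$ and $H^1(A)=0$. Then
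$R\to A$ is a model for $E/G_1\to E/G$, where $E$ is a $G$-CW complex with
one vertex $e$ and no $1$-cells, and $E$ is a rational space with finite
Betti numbers.}

\pf
Take $\cE$ as in Proposition 1.3. Its cohomology need not be connected or of
finite type, so we model only a part of it. Call the sum of the trivial and
$V$-isotypic components of a representation its {\it visible part}. By
Frobenius reciprocity, the trivial representation and $V$ are exactly the
irreducible representations with non-zero $G_1$-invariants.

We construct an equivariant map $\theta:\Lambda W\to\cE$ from a minimal
algebra, starting with $\Q\to\cE$. Index relative cohomology so that
$H^i(\cE)\to H^i(\theta)\to H^{i+1}(\Lambda W)$ is exact. Let $i\ge2$, and
suppose that the generators of degree less than $i$ have been chosen and
that the visible part of $H^j(\theta)$ is zero for $j<i$. Let $W^i$ be the
visible part of $H^i(\theta)$. It is finite dimensional because its
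$G_1$-invariants are. Choose representing cocycles equivariantly and adjoin
$W^i$ in the usual way. The algebra gains $W^i$ in degree $i$ and nothing in
degree $i+1$. So $H^i(\theta)$ is divided by $W^i$ and the lower groups are
unchanged. In the limit, $\theta$ is a quasi-isomorphism on $G$-invariants
and on $G_1$-invariants.

Let $E$ be the Sullivan realisation of $\Lambda W$, on which $G$ acts
simplicially. It has one vertex and no non-degenerate edges, because $W$
starts in degree $2$. It is rational, and the natural map $\Lambda W\to
A_{PL}(E)$ is a quasi-isomorphism (\cite{FHT}, \S17). Finally,
$A_{PL}(E)^\Gamma=A_{PL}(E/\Gamma)$ for every subgroup $\Gamma\subset G$.

\sect{2}{Marked coverings}

From now on $N$ is a closed, simply connected, oriented smooth manifold of
dimension $n\ge5$, and $k=\lfloor n/2\rfloor$. In \S\S2--4 we fix a space
$E$ as in Proposition 1.4 and a rational equivalence $E/G\to N_\Q$, and we
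put $Y=E/G_1$.

\head{Definition 2.1} A {\bf marked covering} of $N$ consists of
\begin{enumerate}
\item[(i)] a closed submanifold $F\subset N$ of codimension two with a
nowhere zero normal field $\nu$; we write $C$ for its exterior, and use
$\nu$ to push $F$ into $\partial C$;
\item[(ii)] a principal $G$-bundle $\hat C\to C$ with a section $s$ over the
pushed-off copy of $F$, such that the lift of a meridian starting at $s(p)$
ends at $ts(p)$;
\item[(iii)] a $G$-map $\psi:\hat C\to E$ which is equal to $e$ over
$\partial C$.
\end{enumerate}
The map $C\to E/G$ defined by $\psi$ extends to $N$ by a constant. We
require the composite $N\to E/G\to N_\Q$ to be homotopic to the
rationalisation map.

\medskip
When convenient we regard the bundle and $\psi$ as defined over $N-F$, with
$\psi=e$ near $F$. The field $\nu$ makes the normal bundle of $F$ a bundle
with fibre $\mathbb C$ whose structure group is generated by complex
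conjugation. Squaring commutes with conjugation. So the $d$-fold covering
$C_X=\hat C/G_1$ of $C$ is completed, by the squaring map and $d-2$ trivial
sheets, to a smooth simple branched covering $X\to N$. The map $\psi$
extends by a constant to a map
$$h:X\to Y$$
which covers $N\to E/G$. Our aim is to make $h$ a rational equivalence.

We also allow the branch locus to have one {\bf singular point}, near which
it is the cone on a smooth submanifold of $S^{n-1}$, provided that $X$ is a
rational homology manifold. In that case $F$ denotes the smooth part of the
locus, and a ball about the singular point is removed in forming $C$. None
of our modifications takes place near this point. In either case the Thom
isomorphism gives, for $i\le k$,
\begin{equation}\label{thom}
H_i(N,C)\cong H_{i-2}(F;\Q^w),\qquad H_i(X,C_X)\cong H_{i-2}(F;\Q^w)^{d-1},
\end{equation}
where $\Q^w$ is the orientation system of $F$.

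\head{Proposition 2.2} {\it There is a marked covering without a singular
point for which ${\rm sign}\,X=d\,{\rm sign}\,N$. If $4$ divides $n$ and a
singular point is allowed, the intersection form of $X$ can be given any
class in the Witt group $W(\Q)$. The classes $(d\,{\rm
sign}\,N+8j)\langle1\rangle$, $j\in\Z$, are obtained with $X$ a PL
manifold.}

\pf
Let $T=S^\infty\times_{\Z/2}D^2$ be the disc bundle over $\mathbb
RP^\infty$ defined by conjugation. Squaring gives a double covering of
$\partial T$, with a preferred section over $\mathbb RP^\infty\times\{1\}$.
Extend its group along $\{1,t\}\subset G$, and use the classifying map
$\partial T\to BG=EG\times_G\{e\}$ to form
$$B=(EG\times_GE)\cup_{\partial T}T,\qquad B_0=BG\cup_{\partial T}T.$$
Both spaces are simply connected, since $t$ normally generates $G$. The
bundle $T$ is non-orientable, so $H_*(T,\partial T)=0$. Hence $B_0$ is
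rationally acyclic, and the map $B\to E/G$ which collapses $T$ is a rational
equivalence. For every prime $p$ the spaces $E$ and $N_\Q$ are acyclic mod
$p$, and so $B\to B_0$ is an isomorphism in mod $p$ homology. It follows
that
$$B\to N_\Q\times B_0$$
is an isomorphism in integral homology, and hence a homotopy equivalence.

Take the map $N\to B$ whose components are the rationalisation and a
constant. Make it transverse to the zero section of $T$, so that it is a
bundle map on a tubular neighbourhood of the preimage $F$ and takes the
exterior into $EG\times_GE$. This defines a marked covering. A transverse
null-homotopy of $N\to B_0$ defines a branched covering of $N\times I$,
which is an oriented bordism from $X$ to $d$ copies of $N$. This gives the
signature of $X$. As its integral form is unimodular, the Witt class of $X$
is $d\,{\rm sign}\,N\cdot\langle1\rangle$.

Now let $4$ divide $n$. Any square integer matrix $\Theta$ is the Seifert
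matrix of an oriented hypersurface $P\subset S^{n-1}$ formed from a disc and
$(k-1)$-handles, by the construction of \cite{Ke}. Push the interior of $P$
into $D^n$. The double covering of $D^n$ branched along it is a ball with
$k$-handles, with intersection matrix $\pm(\Theta+\Theta^T)$ \cite{Ka}. Its
boundary is a rational homology sphere if this matrix is non-singular. It is
a homotopy sphere, and so a PL sphere, if the matrix is unimodular. Adding
cones, we get a double covering $X_0\to S^n$ whose branch locus $F_0$ has
one singular point. The locus $F_0$ bounds a hypersurface, made from the
track of the push and the cone on $P$.

Place $F_0$ and this hypersurface in a small ball in $C$, over which we may
assume that $\psi=e$. Cut the bundle along the hypersurface, reglue it by
$t$, and let $\nu$ point away from the hypersurface. This replaces two of
the sheets over the ball by $X_0$ with two balls removed, and so adds the
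form of $X_0$ to that of $X$. Every Witt class is represented by an even
diagonal matrix, and the even unimodular form $E_8$ represents
$8\langle1\rangle$. The result follows.

\sect{3}{Surgery on the branch locus}

\noindent{\bf Definition 3.1}\hspace{0.3cm} A {\bf surgery disc} is an
embedded $j$-disc $D\subset N$, $1\le j\le k$, such that
\begin{enumerate}
\item[(i)] $D\cap F=\partial D$, and $D$ leaves $F$ in the direction $\nu$;
\item[(ii)] $D$ is given a nowhere zero normal field $\eta$, which along
$\partial D$ is also normal to $F$;
\item[(iii)] $s$ extends over $D$, and $\psi s:(D,\partial D)\to(E,e)$ is
null-homotopic.
\end{enumerate}

\noindent After an equivariant homotopy of $\psi$, fixed near $F$, we may
assume that $\psi=e$ over a neighbourhood of $D$. If $2j<n$, any choice of
$\eta$ along $\partial D$ extends over $D$, since $\pi_{j-1}(S^{n-j-1})=0$.

\head{Lemma 3.2} {\it A surgery disc of dimension $j$ determines a marked
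covering of $N\times I$ which joins the given marked covering to a new one,
$(F',C',\psi',X')$. Its branch locus is $F\times I$ with a $j$-handle
attached along $\partial D$. Its exterior $Z$ is $C\times I$ with a
$(j+1)$-handle attached. Its total space is $X\times I$ with a
$(j+1)$-handle attached along the sphere formed by the lifts of $D$ to the
sheets $1$ and $2$.}

\pf
By (i) and (ii), $D$ has a convex coordinate neighbourhood $O$, with
coordinates $(x,y,w)\in\mathbb R^j\times\mathbb R^{n-j-1}\times\mathbb R$,
in which $D=\{|x|\le1,\ y=0,\ w=0\}$, $\eta=\partial/\partial w$ and
$F=\{q_0=0\}$. Here
$$q_c=1-c\beta(y)-|x|^2+|y|^2+iw\qquad(0\le c\le2),$$
where $\beta$ is a non-increasing function of $|y|$, equal to $1$ near $0$
and with very small support. The field $\nu$ points in the direction in
which $q_0$ is real and positive. The section over $D$ extends over the
star-shaped set $O-q_0^{-1}(-\infty,0]$, and it jumps by $t$ across the
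wall which was removed. So over $O-F$ the bundle is induced from the double
covering $z^2=q_0$.

Over $O\times[0,2]$ use the branch locus $q_c=0$, the covering $z^2=q_c$,
the positive real direction for $\nu$, the positive root for $s$, and the
constant map to $e$. Elsewhere use the product. On the branch locus the
function $c$ has a single critical point, near which $c=1-|x|^2+|y|^2$. On
the double covering it has a single critical point, near which
$c=1-|x|^2+|y|^2-{\rm Re}\,z^2$. The indices are $j$ and $j+1$, and the
descending spheres are as stated. Finally, a critical point of index $j$ on
a submanifold of codimension two adds a $(j+1)$-handle to the exterior
(\cite{GS}, Proposition 6.2.1).

\medskip
Disjoint surgery discs can be used simultaneously. When $j=1$, the
$2$-handle of $Z$ identifies the meridians at the two ends of the arc $D$,
each oriented by $(\nu,\eta)$. The dual handles of $Z$ have index
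$n-j\ge3$, so $\pi_1(C')=\pi_1(Z)$. Surgery does not change the Witt class
of $X$.

Suppose that $\hat C$ is connected. Take a base point on the pushed-off copy
of $F$, put $\pi=\pi_1(C)$, and let $m\in\pi$ be the meridian there. Let
$\tilde C$ be the universal covering, based over the section $s$, and let
$\tp:\tilde C\to\hat C\to E$ be the composite. It is equivariant for the
monodromy $\pi\to G$, which takes $m$ to $t$. The homotopy and homology
groups of a map are those of its mapping cylinder relative to its source.

\head{Lemma 3.3} {\it Let $\xi\in\pi_{j+1}(\tp)$, $1\le j\le k$. Suppose
that $\partial\xi$ is represented in $C$ by an embedded sphere $S$ with a
nowhere zero normal field. Then there is a surgery disc, whose boundary
bounds a small disc in $F$, such that
\begin{enumerate}
\item[(i)] $\pi_1(Z)=\pi$, and $(1-m)\xi$ vanishes in $H_{j+1}(\tilde Z\to
E)$;
\item[(ii)] the attaching sphere in $X$ is homologous, up to sign, to the
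image of $(1-m)\partial\xi$.
\end{enumerate}
Finitely many disjoint spheres can be treated simultaneously.}

\pf
Join $S$ to the base point by an arc, and let $\tilde S$ be the
corresponding lift. The class $\xi$ provides a null-homotopy of
$\tp|\tilde S$. Use it to deform $\psi$ until $\psi=e$ over a neighbourhood
of $S$ and the arc. Then $\xi$ is represented by $\tilde S$ and the constant
null-homotopy. Let $D$ be the connected sum, along the arc, of $S$ and a
small cap with boundary in $F$ which leaves $F$ along $\nu$. Give $D$ the
field $\eta$ which is constant on the cap and is the given field on $S$.
This is a surgery disc, and (ii) follows from Lemma 3.2. If $j=1$, the new
relation says that $m$ commutes with the null-homotopic loop $S$. So
$\pi_1(Z)=\pi$ in all cases.

The core of the new $j$-handle and the small disc in $F$ form a sphere $S'$
in the branch locus in $N\times I$. The normal circle bundle of the locus
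restricts to $S'\times S^1\subset Z$. In the coordinates of Lemma 3.2, the
push-off of the core along $\nu$ is homotopic to $D$ through the set
$\{y=0,\ q_c>0\}$. So the push-off of $S'$ is homotopic to $S$ in the part
of $Z$ over which the map to $E$ is constant. Moving it once around the
factor $S^1$, and lifting, gives a homotopy from $\tilde S$ to $m\tilde S$
on which the map to $E$ is constant. This proves (i).

\head{Proposition 3.4} {\it Without changing the Witt class of $X$, one can
arrange that $F$ is connected and non-orientable, that $\hat C$ is
connected, that $\pi$ is finite, and that $X$ is simply connected.}

\pf
First insert small unknotted $(n-2)$-spheres, in the way that $F_0$ was
inserted in Proposition 2.2. Use various local trivialisations of the
bundle, so that all transpositions occur as monodromies. Then $\hat C$ is
connected. Hence any two components of $F$ are joined by an arc over which
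$s$ extends. Such an arc is a surgery disc, because $E$ is simply connected.
So we can make $F$ connected. As $N$ is simply connected, $\pi$ is then
generated by the conjugates of $m$, which we call meridians.

The kernel $\Gamma$ of $\pi\to G$ is finitely generated. For each generator
$\gamma$, do surgery on an arc which follows $\gamma$ and has its ends near
the base point, with the same $\eta$ at both ends. This imposes the relation
$\gamma m\gamma^{-1}=m$. Do one more surgery on a small arc with opposite
choices of $\eta$ at its ends. This makes $F$ non-orientable and imposes
$m^2=1$. Now $\Gamma$ is normal and commutes with $m$, so it commutes with
all meridians and is central. It has finite index, so $[\pi,\pi]$ is finite
by Schur's theorem. The abelianisation of $\pi$ is generated by $m$. Hence
$\pi$ is finite.

Let $\Gamma_0\subset\Gamma$ be generated by the products $m'm''$ of two
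meridians lying over the same transposition. In $\pi/\Gamma_0$ there is just
one meridian over each transposition. So the meridians over the adjacent
transpositions generate this group and satisfy the Coxeter relations.
Therefore $\Gamma_0=\Gamma$.

Let $\pi'=\pi_1(C_X)$, the preimage of $G_1$ in $\pi$. If $d=2$ then $\pi$
is abelian, so $\pi'=\Gamma_0=1$. If $d\ge3$ then any pair $m',m''$ as above
can be conjugated into $\pi'$, and this does not change the central element
$m'm''$. So $\pi'$ is generated by the meridians which it contains. These
bound discs in the unbranched sheets of $X$, and $\pi'\to\pi_1(X)$ is onto.
Hence $X$ is simply connected.

\head{Proposition 3.5} {\it By further surgeries one can arrange in addition
that $H_i(\tp)=0$ for $i\le k$ and $H_i(F;\Q^w)=0$ for $i\le k-2$.}

\pf
We achieve, by induction on $j\le k$, the condition
$$(*_j)\qquad H_i(\tp)=0\ \mbox{ for } i\le j,\qquad
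\pi_i(F)\mbox{ is finite for }1\le i\le j-2.$$
If $\pi_1(F),\ldots,\pi_r(F)$ are finite then $H_i(F;\Q^w)=0$ for $i\le r$:
for $i=0$ this is because $F$ is non-orientable, and for $i>0$ one passes to
the universal covering. So $(*_k)$ is enough. Condition $(*_1)$ holds
because $\tilde C$ and $E$ are simply connected.

Assume $(*_j)$, where $j<k$. We use surgery discs of dimension $j$, and when
$j=1$ only those of Lemma 3.3. Such surgeries preserve $\pi$ and the
conclusions of Proposition 3.4. The handles of $Z$ have index $j+1$ and
their duals have index $n-j\ge j+2$. Hence, for $i\le j+1$, the group
$H_i(\tp')\cong H_i(\tilde Z\to E)$ is a quotient of $H_i(\tp)$. The handles
of the branch locus have index $j$ and their duals have index $n-1-j\ge
j+1$. Hence, for $i\le j-1$, the group $\pi_i(F')$ is a quotient of
$\pi_i(F)$ in which the attaching spheres vanish. In particular $(*_j)$ is
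preserved. By the rational Hurewicz theorem, the abelian group $\pi_j(\tp)$
is a torsion group when $j\ge2$, and $\pi_{j+1}(\tp)\otimes\Q\cong
H_{j+1}(\tp)$.

Suppose that $j\ge2$; we first make $\pi_{j-1}(F)$ finite. If $j\ge3$, put
$\Pi=\pi_{j-1}(F)$. If $j=2$, let $\Pi\subset\pi_1(F)$ consist of the
orientation-preserving loops whose push-offs are null-homotopic in $C$. In
both cases $\Pi$ is finitely generated and has finite index in
$\pi_{j-1}(F)$. Pushing off, lifting, and using the constant null-homotopy
defines a homomorphism $\Pi\to\pi_j(\tp)$. Its image is finite, so its
kernel is finitely generated and of finite index. Represent generators of
the kernel by disjoint embedded spheres in $F$. The normal bundle of $F$ is
trivial over them, and they bound discs satisfying Definition 3.1 (iii).
Since $2j<n$, these can be made into disjoint surgery discs. The surgeries
make $\pi_{j-1}(F)$ finite.

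Now, for any $j\ge1$, we have $H_{j-1}(F;\Q^w)=0$. The group $\pi$ is finite
and $N\to E/G$ is a rational equivalence. So by (\ref{thom}) the
coinvariants of $H_{j+1}(\tp)$ are
$$H_{j+1}(\tp)_\pi\cong H_{j+1}(C\to E/G)\cong H_{j+1}(N,C)=0.$$
As $m$ normally generates $\pi$, the augmentation ideal of $\Q[\pi]$ is the
two-sided ideal generated by $1-m$. Hence the finite dimensional
$\Q[\pi]$-module $H_{j+1}(\tp)$ is generated by finitely many elements
$(1-m)\xi$ with $\xi\in\pi_{j+1}(\tp)$. Since $2j<n$, their boundaries
$\partial\xi$ are represented by disjoint embedded spheres with nowhere zero
normal fields. Lemma 3.3 now gives $(*_{j+1})$.

\sect{4}{The middle dimension}

Suppose that $H^*(Y)$ satisfies Poincar\'e duality in dimension $n$. The map
$Y\to E/G$ is onto in homology, so there is a unique class $[Y]\in H_n(Y)$
which maps to $d[N]$. We use it to define the intersection form of $Y$.

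\head{Theorem 4.1} {\it There is a marked covering for which $F$ is
connected, $X$ is simply connected and $h:X\to Y$ is a rational equivalence.
No singular point is needed if $4$ does not divide $n$, or if the Witt class
of $Y$ is $d\,{\rm sign}\,N\cdot\langle1\rangle$. If this class is
$(d\,{\rm sign}\,N+8j)\langle1\rangle$, then $X$ can be taken to be a PL
manifold.}

\pf
Start with a marked covering from Proposition 2.2, chosen when $4$ divides
$n$ so that $X$ and $Y$ have the same Witt class. Apply Propositions 3.4 and
3.5. Since $h_*[X]=[Y]$, the map $h_*$ is onto, and its kernel in degree $i$
is $H_{i+1}(h)$. By (\ref{thom}), $H_i(X,C_X)=0$ for $i\le k$. So the map
$$H_{i+1}(\tp)_{\pi'}\cong H_{i+1}(C_X\to Y)\longrightarrow H_{i+1}(h)$$
is onto for $i\le k$. Thus $h_*$ is an isomorphism in degrees less than $k$,
and we have a surjection
$$\rho:H_{k+1}(\tp)\to K=\ker(H_k(X)\to H_k(Y))$$
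which sends $\xi$ to the image of $\partial\xi$.

If $n$ is odd, put $L=K$. If $n$ is even, the form on $H_k(X)$ is the
orthogonal sum of its restriction to $K$ and the form of $Y$. So the form on
$K$ is non-singular, and is either skew or of Witt class zero. In this case
let $L\subset K$ be an isotropic subspace of half the dimension.

For $1\le i\le d$ put $\rho_i(\xi)=\rho(\gamma\xi)$, where the monodromy of
$\gamma\in\pi$ takes $i$ to $1$. These are the classes of the $d$ lifts to
$X$ of a cycle in $C$. This cycle is null-homologous in $E/G$, and therefore
in $N$. The sum of its lifts is its homology transfer, so
$\sum_i\rho_i=0$. We therefore have a $\pi$-equivariant map
$$(\rho_1,\ldots,\rho_d):H_{k+1}(\tp)\to V\otimes K.$$
Its image has the form $V\otimes K'$, and $K'=K$ because $\rho_1=\rho$ is
onto. Since $\pi$ is finite, there is an equivariant right inverse $\sigma$.
Let $u_1,\ldots,u_l$ be a basis of $L$, and choose
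$\xi_a\in\pi_{k+1}(\tp)$ representing a non-zero multiple of
$\sigma((1,-1,0,\ldots,0)\otimes u_a)$. Then $\rho((1-m)\xi_a)$ is a
non-zero multiple of $u_a$.

We claim that, after doubling each $\xi_a$, the classes $x_a=\partial\xi_a$
are represented by disjoint embedded spheres in $C$ with nowhere zero normal
fields. For odd $n$ this is general position. Let $n=2k$, so that $k\ge3$.
Pull back the intersection form of $\tilde C$ along $\partial\sigma$. The
result is a $G$-invariant form on $V\otimes K$. As $V$ is absolutely
irreducible, it is the tensor product of the Euclidean form on $V$ with a
form $b$ on $K$. Let $v\in V$ be the $G_1$-invariant vector with $v_1=1$.
For $u\in K$, the class $\partial\sigma(v\otimes u)$ is $\pi'$-invariant and
projects to $u$. Computing intersection numbers in $C_X=\tilde C/\pi'$ gives
$$u\cdot u'=|\pi'|\,|v|^2\,b(u,u').$$
So $b$ vanishes on $L$, and the intersection form of $\tilde C$ vanishes on
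the whole $\pi$-module $\partial\sigma(V\otimes L)$. In other words, the
equivariant intersection numbers $\lambda(x_a,x_{a'})\in\Z[\pi]$ are all
zero.

We use Theorem 5.2 of Wall \cite{W}. An immersed $k$-sphere $x$ in $C$, with
normal Euler number $\chi(x)$, has a self-intersection invariant
$\mu(x)\in\Z[\pi]/\{\gamma-(-1)^k\gamma^{-1}\}$ such that
$$\lambda(x,x)=\mu(x)+(-1)^k\overline{\mu(x)}+\chi(x),\qquad
\mu(x+x')=\mu(x)+\mu(x')+\lambda(x,x'),$$
and $x$ is regularly homotopic to an embedding if $\mu(x)=0$. By the first
formula, the part of $\mu(x_a)$ away from the identity of $\pi$ has order at
most two. By the second, this part vanishes for $2x_a$. The coefficient of
the identity is removed by introducing local double points, which does not
change the homotopy class. So the classes $2x_a$ are represented by
embeddings. The Whitney trick makes these disjoint, since $\lambda$
vanishes. Their normal Euler numbers are zero by the first formula, so they
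have nowhere zero normal fields. This proves the claim.

Apply Lemma 3.3 to these spheres. The effect on $X$ is surgery on disjoint
$k$-spheres representing a basis of $L$. Since $2\le k\le n-3$, the result
$X'$ is simply connected and $F'$ is connected. The spheres are linearly
independent in homology, so they have dual cycles, and their belt spheres
are rationally null-homologous. Hence the homology below degree $k$ is
unchanged, while $H_k(X')$ is $H_k(X)/L$ for odd $n$ and $L^\perp/L$ for
even $n$, where $L^\perp$ is taken in $H_k(X)$. Thus $X'$ and $Y$ have the
same Betti numbers up to degree $k$, and by duality in all degrees. As
$h'_*$ is onto, $h'$ is a rational equivalence.

\sect{5}{Transfers and branched coverings of manifolds}

A map $f:X\to N$ of compact polyhedra is a {\bf $d$-branched covering} in
the sense of Smith and Dold if there is a continuous map $N\to{\rm
Sym}^d(X)$ whose value at each $y$ has support $f^{-1}(y)$. The map $f$ need
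not be piecewise linear. We say that $f$ {\bf realises} a map
$\varphi:Y\to N_\Q$ of rational spaces if $X$ is simply connected and there
is a rational equivalence $h:X\to Y$ such that $\varphi h$ is homotopic to
the composite $X\to N\to N_\Q$.

\head{Theorem 5.1} {\it Let $N$ be a closed, simply connected, oriented
smooth manifold of dimension $n\ge5$, and let $d\ge2$. Let $Y$ be a simply
connected rational space whose cohomology satisfies Poincar\'e duality in
dimension $n$. The following conditions on a map $\varphi:Y\to N_\Q$ are
equivalent.
\begin{enumerate}
\item[(a)] $\varphi$ has a model which admits a $d$-transfer.
\item[(b)] $\varphi$ is realised by a $d$-branched covering in the sense of
Smith and Dold.
\item[(c)] $\varphi$ is realised by a simple $d$-fold branched covering
$X\to N$, where $X$ is a closed rational homology manifold and, away from at
most one point of $N$, the covering is smooth and is branched over a
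connected submanifold.
\end{enumerate}
If $4$ does not divide $n$, no exceptional point is needed. If $4$ divides
$n$, orient $Y$ so that $\varphi$ has degree $d$, and suppose that its
intersection form is Witt equivalent to $(d\,{\rm
sign}\,N+8j)\langle1\rangle$ for some $j\in\Z$. Then $X$ can be taken to be
a PL manifold, and if $j=0$ no exceptional point is needed.}

\pf
Assume (a). By Proposition 1.4, the given model is also a model for a map
$E/G_1\to E/G$. So there are rational equivalences $E/G_1\to Y$ and $E/G\to
N_\Q$ which identify this map with $\varphi$ up to homotopy. Theorem 4.1 now
gives (c) and the final assertions. Counting points with their local degrees
shows that (c) implies (b).

Assume (b). By Dold's theorem (\cite{D}, Proposition 1.9; \cite{BR2},
Theorem 3.5) the covering has the form $\hat X/G_1\to\hat X/G$, where $\hat
X$ is a closed $G$-invariant subspace of $X^d$. Allday and Halperin
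\cite{AH} construct a functor $\bar A$ from spaces to cdgas which computes
rational Alexander--Spanier cohomology, and which on compact polyhedra is
naturally quasi-isomorphic to $A_{PL}$. For a finite group acting on a
compact Hausdorff space, this cohomology of the orbit space is the invariant
part of the cohomology (\cite{Bre}, III.7.2). So $\bar A(\hat X)^G\to\bar
A(\hat X)^{G_1}$ is a model for the covering. It has a $d$-transfer by
Proposition 1.3.

\sect{6}{Cup-length and the number of sheets}

In the presence of duality the axioms for a transfer reduce to one equation.

\head{Lemma 6.1} {\it Let $f:R\to A$ be a homomorphism, let $\tau:A\to R$ be
$R$-linear with $\tau(1)=d$, and put $g=f\tau-{\rm id}$. Then
$$\tau\bigl(a_0\,\Phi_d(g)(a_1,\ldots,a_d)\bigr)=
\Phi_{d+1}(\tau)(a_0,a_1,\ldots,a_d).$$
Moreover $\Phi_d(g)$ and $\Phi_{d+1}(\tau)$ vanish when one of their
arguments is $1$.}

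\pf
Expand $g=f\tau-{\rm id}$ in the definition of $\Phi_d(g)$, and let $I$ be
the union of the cycles to which $-{\rm id}$ is applied. This gives
$$\Phi_d(g)(a_1,\ldots,a_d)=\sum_{I\subset\{1,\ldots,d\}}(-1)^{|I|}\,|I|!\,
\Bigl(\prod_{i\in I}a_i\Bigr)\,f\bigl(\Phi_{d-|I|}(\tau)(a_i:i\notin
I)\bigr),$$
where $\Phi_0=1$. Multiply by $a_0$ and apply $\tau$. The result is the sum
defining $\Phi_{d+1}(\tau)$, with its terms collected according to the
support $I\cup\{0\}$ of the cycle through $0$. The last statement follows
from the recursion.

\medskip
By a {\bf duality algebra} we mean a finite dimensional algebra $A$ with
$A^0=\Q$ and $A^1=0$ which satisfies Poincar\'e duality in dimension
$n\ge5$.

\head{Theorem 6.2} {\it Suppose that $N$ is formal. Let $f:H^*(N)\to A$ be a
homomorphism to a duality algebra which is non-zero in degree $n$. Orient
$A$ so that $f$ has degree $d$, and let $\tau:A\to H^*(N)$ be the adjoint of
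$f$. Then $f$ is induced by a $d$-branched covering if and only if
$\Phi_{d+1}(\tau)=0$. The covering can then be chosen as in Theorem 5.1 (c),
with $X$ formal.}

\pf
The adjoint is the only $H^*(N)$-linear map with $\tau(1)=d$. So the
condition is necessary, by Proposition 1.3 applied to the cohomology of
Dold's space $\hat X$ (compare \cite{G}). If it holds, then Lemma 6.1 and
duality in $A$ give $\Phi_d(g)=0$, so $\tau$ is a $d$-transfer. With zero
differentials, $f$ is a model for a map from a formal space to $N_\Q$, and
Theorem 5.1 applies.

\head{Corollary 6.3} {\it Let $d\ge2$. A duality algebra is the rational
cohomology ring of a $d$-branched covering $X$ of $S^n$ if and only if its
cup-length is at most $d$. One can take $X$ simply connected, formal and as
in Theorem 5.1 (c). It can be taken smooth if $4$ does not divide $n$ or the
Witt class of the algebra is zero. It can be taken to be a PL manifold if,
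for some orientation, that class is a multiple of $8\langle1\rangle$.}

\pf
Products of classes of positive degree vanish in $H^*(S^n)$. So for $a_i$ of
positive degree,
$$\Phi_{d+1}(\tau)(a_0,\ldots,a_d)=(-1)^d\,d!\,\tau(a_0\cdots a_d).$$
By duality this is identically zero exactly when the cup-length is at most
$d$. Any orientation of the algebra arises from a suitable $f$. Now use
Lemma 6.1 and Theorems 6.2 and 5.1.

\head{Example 6.4} Let $M$ be a closed simply connected formal manifold of
dimension $n\ge5$ whose signature is divisible by $8$. Then its cup-length
is the least number of sheets with which a PL manifold of its rational
homotopy type covers $S^n$. For example, a simply connected compact K\"ahler
manifold is formal \cite{DGMS}, and if it has odd complex dimension $r\ge3$
this number is $r$. For a compact simply connected Lie group it is the rank.
Thus there is a smooth $8$-fold branched covering of $S^{248}$ with the
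rational homotopy type of the group $E_8$.

\medskip
The next result needs no formality.

\head{Theorem 6.5} {\it In Theorem 5.1, suppose that $\varphi$ is non-zero
on $H_n$. Then conditions (a)--(c) hold for every $d\ge\lfloor n/2\rfloor$.
If $N=S^n$ and $Y$ is $r$-connected, they hold for every
$d\ge\max(2,\lfloor n/(r+1)\rfloor)$.}

\pf
In the first case put $r=1$. In the second we may assume that $n\ge2r+2$,
since otherwise $Y$ is a rational sphere and Theorem 6.2 applies. Choose a
model $R$ for $N$ which itself satisfies Poincar\'e duality, with
orientation $\varepsilon_R$, and which has $R^0=\Q$ and $R^i=0$ for $0<i\le
r$. For the sphere this is its cohomology. For $r=1$ it exists by the
theorem of Lambrechts and Stanley \cite{LS}.

Let $R\to\cM=(R\otimes\Lambda W,\delta)$ be a minimal relative Sullivan
model for $\varphi$. Since $\varphi^*$ is injective, $W$ starts in degree
$r+1$ and $\delta W^{r+1}=0$. Choose $\varepsilon:\cM^n\to\Q$ which vanishes
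on coboundaries and equals $d\varepsilon_R$ on $R^n$. Suppose that
$a\in\cM^{r+1}$ is orthogonal under $\varepsilon$ to all cocycles of degree
$n-r-1$. Then $\delta a\in R$ is orthogonal to $R$, so $\delta a=0$, and
then $a=0$ by duality in cohomology. Hence these cocycles realise every
linear form on $\cM^{r+1}$. They therefore have a complement $I^{n-r-1}$ in
$\cM^{n-r-1}$ which is orthogonal to $\cM^{r+1}$.

Put $I^i=0$ for $i<n-r-1$, $I^n=\ker\varepsilon$, and $I^i=\cM^i$ for all
other $i\ge n-r$. Then $I$ is a differential ideal. It is acyclic, because
$H^i(Y)=0$ for $n-r\le i<n$ and for $i>n$. So $R\to A=\cM/I$ is a model for
$\varphi$.

Define $\tau:A\to R$ by $\varepsilon_R(\tau(a)x)=\varepsilon(ax)$ for $x\in
R$. This is an $R$-linear chain map with $\tau(1)=d$, and it is injective on
$A^n$. If $a_1,\ldots,a_d$ have positive degrees, then
$\Phi_d(g)(a_1,\ldots,a_d)$ has degree at least $d(r+1)\ge n-r$, so it lies
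in $A^n$. It is zero by Lemma 6.1 with $a_0=1$. Thus $\Phi_d(g)=0$, and
Lemma 6.1 shows that $\tau$ is a $d$-transfer.

\medskip
The bounds $\lfloor n/2\rfloor$ and $\lfloor n/(r+1)\rfloor$ are the
cup-lengths of suitable products of spheres, so they cannot be lowered. Two
examples mark the limits of Corollary 6.3.

\head{Example 6.6} A transfer in cohomology cannot replace the transfer on a
model in Theorem 5.1. Attach a $10$-cell to $S^3\vee S^3$ by the Whitehead
product $[\iota_1,[\iota_1,[\iota_1,\iota_2]]]$, and let $M$ be the boundary
of a regular neighbourhood of this complex in $\mathbb R^{24}$. The classes
of $M$ of degree at most $11$ come from the complex, where products vanish.
So $M$ has cup-length $2$. A double covering of $S^{23}$ has an involution
which acts as $-1$ on both $H_3$ and $H_{10}$. But $H_{10}(M)$ is naturally
identified with the line spanned by the fourfold bracket above. So a
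self-map of $M_\Q$ which is $-1$ on $H_3$ is $+1$ on $H_{10}$. Hence no
double covering of the sphere has the rational homotopy type of $M$.

\head{Example 6.7} Rational equivalence cannot be replaced by homotopy
equivalence. Let $p$ be an odd prime and let $b>2p$ be odd. Take a vector
bundle $\zeta$ of rank $b$ over $S^{2p-2}$ whose image under the
$J$-homomorphism has non-zero $p$-component. Let $M$ be the sphere bundle of
$\zeta\oplus\mathbb R$, of dimension $n=b+2p-2$. Then $M$ is rationally a
product of two spheres, and the Steenrod operation $P^1:H^b(M;\mathbb
F_p)\to H^n(M;\mathbb F_p)$ is non-zero. Suppose that a $d$-branched
covering of $S^n$, with $d<p$, is homotopy equivalent to $M$. Its mod $p$
cohomology is the $G_1$-invariant part of that of $\hat X$, and its transfer
is a sum of translations. So the transfer commutes with $P^1$. It is zero in
degree $b$ and injective in degree $n$, which is a contradiction. Thus $M$
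needs at least $p$ sheets, although its rational homotopy type needs only
two.

\end{document}
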